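\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
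\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\res}{\mathrm{res}}

\title{Regular compactification for group schemes in Bruhat--Tits theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $G$ be a reductive group over a Henselian discretely valued field with perfect residue field, and let $\cG$ be the smooth model of $G$ attached to a concave function. For adjoint $G$, Li embedded $\cG$ in a smooth model of the wonderful compactification, which is proper only when $\cG$ is reductive. For tamely ramified $G$, in every residue characteristic, we complete this embedding to a regular projective equivariant model whose special fiber has strict normal crossings. The construction also applies to non-adjoint groups and to toroidal generic fibers. We deduce that $\cG$ has a log smooth projective equivariant compactification with strict normal crossings boundary if and only if $G$ is tamely ramified. For wildly ramified adjoint or simply connected groups, such compactifications exist after a finite extension of the base.
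\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a Henselian discretely valued field $k$, with ring of integers $\fo$ and perfect residue field $\kappa$. Let $K$ be a maximal unramified extension of $k$, with ring of integers $\cO$. A point $x$ of the building and a concave function $f$ determine a smooth affine model $\cG=\cG_{x,f}$ of $G$ over $\fo$ \cite{BT84,Yu15}. The parahoric and Moy--Prasad group schemes are of this form. By a \emph{compactification} of $\cG$ we mean a flat projective $\fo$-scheme with an action of $\cG\times\cG$ which contains $\cG$ equivariantly as a dense open subscheme.

If $G$ is adjoint, it has the wonderful compactification $\overline G$ of De~Concini and Procesi \cite{DP83}, which is smooth and projective and has a normal crossings boundary. For reductive $\cG$ this picture extends over $\fo$ by Li \cite{Li23}, and Nath \cite{Nat26} compactifies all isotrivial reductive group schemes. For arbitrary $(x,f)$, the closest earlier result is \cite[Theorem~1.1]{Li25a}. Let $T$ be the maximal torus attached to the apartment in which $x$ and $f$ are given. For adjoint $G$ and a Borel subgroup $B\supset T_K$ of $G_K$, Li constructs a smooth quasi-projective equivariant model $\overline{\cG}_B$ of $\overline G_K$ which contains $\cG_\cO$. He shows that this \emph{wonderful embedding} is projective only if $\cG$ is reductive.

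Projectivity alone is easy to obtain, by taking a closure in a projective space. The problem, in positive residue characteristic, is to obtain it while controlling the singularities of the total space and of the boundary.

We need some terminology. The group $G$ is \emph{tame} if it splits over a tamely ramified extension of $K$. Throughout, $X$ is a smooth projective toroidal embedding of $G$ (see \S\ref{sec:toroidal}), for instance $\overline G$. We call $X$ \emph{strict over $k$} (resp.\ \emph{over $K$}) if the irreducible components of $X\setminus G$ (resp.\ of $X_K\setminus G_K$) are smooth. Every $G$ has such an embedding which is strict over $k$, and $\overline G$ is strict over $K$ if $G_K$ is split. A \emph{log smooth pair} $(\cX,D)$ consists of a regular $\fo$-scheme $\cX$ and a normal crossings divisor $D$ containing the special fiber, such that the associated log scheme is smooth over $\fo$ with its standard log structure \cite{Kat89}. The pair is \emph{strict} if the components of $D$ are regular.

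\begin{theorem}\label{thm:main}
Suppose that $G$ is tame. For all $x$, $f$ and $X$, the group scheme $\cG=\cG_{x,f}$ has a regular compactification $\cX$ with generic fiber $X$ such that:
\begin{itemize}
\item[(i)] $(\cX,(\cX_\kappa)_{\mathrm{red}})$ is a strict log smooth pair;
\item[(ii)] if $X$ is strict over $K$, then $(\cX,\cX\setminus G)$ is a log smooth pair and the boundary $\cX\setminus\cG$ is a normal crossings divisor; both are strict if $X$ is strict over $k$;
\item[(iii)] if $G$ is adjoint and $X=\overline G$, then $\cX_\cO$ contains $\overline{\cG}_B$ as a stable open subscheme for every Borel subgroup $B\supset T_K$ of $G_K$.
\end{itemize}
\end{theorem}

There is no further condition on the residue characteristic. In particular, for a split adjoint group and any $(x,f)$, Li's embedding is open in a regular projective model of $\overline G$ in which the complement of $\cG$ has strict normal crossings. The hypotheses of Theorem~\ref{thm:main} are sharp in the following sense.

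\begin{theorem}\label{thm:sharp}
Let $G$, $x$ and $f$ be arbitrary.
\begin{itemize}
\item[(1)] $\cG$ has a compactification $\cX$ for which $(\cX,\cX\setminus G)$ is a strict log smooth pair if and only if $G$ is tame.
\item[(2)] For adjoint $G$, there is a compactification with generic fiber $\overline G$ satisfying Theorem~\ref{thm:main}\,(i) if and only if $G$ is tame.
\item[(3)] For adjoint $G$, there is a regular compactification $\cX$ with generic fiber $\overline G$ for which $\cX\setminus\cG$ is a normal crossings divisor if and only if $G_K$ is split.
\end{itemize}
\end{theorem}

The obstruction for wildly ramified groups disappears after a base extension, at least when $T_K$ is an induced torus. This covers all adjoint and all simply connected groups. It is not a formal consequence of Theorem~\ref{thm:main}, because a ramified base change of $\cG$ need not be attached to a concave function.

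\begin{theorem}\label{thm:wild}
Suppose that $T_K$ is induced, and that either $X=\overline G$ or $X$ is strict over $K$. There are a finite Galois extension $k'/k$, with ring of integers $\fo'$, and a regular compactification $\cX'$ of $\cG_{\fo'}$ with generic fiber $X_{k'}$ such that:
\begin{itemize}
\item[(i)] $\cX'$ and its reduced special fiber form a strict log smooth pair over $\fo'$;
\item[(ii)] if $X$ is strict over $K$, then $(\cX',\cX'\setminus G_{k'})$ is a strict log smooth pair over $\fo'$;
\item[(iii)] $\Gal(k'/k)$ acts on $\cX'$, and the quotient $\cX$ is a normal compactification of $\cG$ with generic fiber $X$; if $X=\overline G$, then $\cX_\cO$ contains every $\overline{\cG}_B$ as a stable open subscheme.
\end{itemize}
\end{theorem}

We do not know whether, for every wildly ramified $G$, there is a regular compactification over $\fo$ itself. By Theorem~\ref{thm:sharp}, one cannot ask for it to be log smooth.

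The proof runs as follows. We first move $x$ so that, after a root $s$ of a uniformizer has been adjoined, $\cG$ maps to a reductive model $\bG$ and the image $H$ of its special fiber is reductive. In the toroidal embedding of $\bG$, the valuation defined by the special fiber of $\cG$ is then monomial along the whole closure of $H$. Hence a single weighted blow-up produces $\cG$. Because $s$ has weight one, all the resulting singularities are cyclic quotients of type $\frac1r(1,a_1,\dots,a_n)$, and these can be resolved equivariantly.

Several ingredients are borrowed. The description of integral models by ramified covers is familiar from \cite{Edi92,BS15}, and the construction of $\cG_{x,f}$ by dilatations is due to Yu \cite{Yu15}. The toric resolution of the above singularities is due to Fujiki and Oka \cite{Fuj74,Oka87}; see also \cite{SS20}. We globalize it by giving a coordinate-free formula for its centers. For more general functorial resolutions, in a setting that is smooth over the base, see \cite{Ber17}.

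Sections~\ref{sec:BT} and~\ref{sec:toroidal} prepare the group schemes and the toroidal embeddings. Section~\ref{sec:general} contains the birational geometry and uses no Bruhat--Tits theory. We construct the compactifications over a strictly Henselian base in Section~\ref{sec:construction} and descend them in Section~\ref{sec:descent}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:necessity}.

\subsection{Notation and conventions}
We write $\Gamma=\Gal(K/k)$, $\kb$ for the residue field of $\cO$, and $k_s$ for a separable closure of $K$. The valuation of $k$, normalized by $\omega(k^\times)=\ZZ$, and all its algebraic extensions are denoted by $\omega$. We abbreviate $\cG\times\cG$ to $\cG^2$. For a lattice $\Lambda$, or a translate of one, $\Aff(\Lambda)$ is the affine space whose integral points are $\Lambda$.

Over a strictly Henselian discrete valuation ring, a morphism between the generic fibers of two smooth affine schemes extends if it preserves integral points \cite[1.7.3]{BT84}. We call this the \emph{extension principle}.

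\section{Group schemes attached to concave functions}\label{sec:BT}

\subsection{Setup}
The group $G_K$ is quasi-split. Let $S\subset G$ be a $k$-torus such that $S_K$ is maximal split, and let $T$ be its centralizer, a maximal torus. Let $\Phi=\Phi(G_K,S_K)$ and $\hat\Phi=\Phi\cup\{0\}$. A Chevalley--Steinberg system defines a point $o$ of the reduced apartment of $S_K$ \cite[4.2.2]{BT84}. We take $o$ as the origin, and write $a(x)$ for $a(x-o)$.

We fix a $\Gamma$-invariant point $x$ of the apartment and a $\Gamma$-invariant function $f\colon\hat\Phi\to\RR$ which is \emph{concave}: $f(a+b)\le f(a)+f(b)$ whenever $a,b,a+b\in\hat\Phi$. This includes the functions coming from the root system of $G$ over $k$. The filtrations of the root groups satisfy $U_{a,x,r}=U_{a,o,r-a(x)}$. For non-divisible $a$ we put $U_{a,x,f}=U_{a,x,f(a)}U_{2a,x,f(2a)}$, where the second factor is omitted if $2a\notin\Phi$.

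Let $T(K)_0$ be the group of $\cO$-points of the identity component of the N\'eron lft-model of $T_K$. If $T_K$ is tame or induced, then for $r>0$
\[
T(K)_r=\{t\in T(K)_0 : \omega(\chi(t)-1)\ge r\text{ for all }\chi\in X^*(T)\}.
\]
Other tori occur only in Section~\ref{sec:necessity}, where the choice of filtration is irrelevant.

Let $\cU_a$ and $\cT$ be the smooth affine $\cO$-models of $U_a$ and $T_K$ with integral points $U_{a,x,f}$ and $T(K)_{f(0)}$. These groups generate $\cG(\cO)$, and $\cG$, $\cU_a$, $\cT$ have connected fibers. We use two facts from \cite{Yu15} and \cite[\S8.5, in particular 8.5.12 and 8.5.14]{KP23}.
\begin{itemize}
\item[(F1)] For every Borel subgroup $B\supset T_K$ of $G_K$, multiplication defines an open immersion
\[
\textstyle\prod_{a<0}\cU_a\times\cT\times\prod_{a>0}\cU_a\hookrightarrow\cG_\cO .
\]
Here and below, such products run over the non-divisible roots.
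\item[(F2)] If $f(0)>0$, then $\cG_{\kb}$ is unipotent. If $f(0)=0$, the special fiber of the closure of $S_K$ is a maximal torus of $\cG_{\kb}$. The unipotent radical of $\cG_{\kb}$ is then generated by that of $\cT_{\kb}$ and by the images of the groups $U_{a,x,f^+}$, where $f^+(a)=f(a)+$ if $f(a)+f(-a)=0$, and $f^+(a)=f(a)$ otherwise.
\end{itemize}

\subsection{Integral models as lattices}\label{sub:lattices}
We recall the explicit form of $\cU_a$ from \cite[4.1--4.3]{BT84}. Let $a$ be non-divisible.

If $2a\notin\Phi$, then $U_a=\Res_{L/K}\mathbb G_a$ for a finite separable extension $L/K$, and $\cU_a=\Aff(\Lambda_a)$ with
\begin{equation}\label{eq:lattice1}
\Lambda_a=\{u\in L:\omega(u)\ge f(a)-a(x)\}.
\end{equation}
Over a splitting field, the conjugates of $u$ are the coordinates of the absolute root groups in $U_a$.

If $2a\in\Phi$, there is a separable quadratic extension $L/L_2$, with conjugation $u\mapsto\bar u$, such that $U_a$ is the Weil restriction from $L_2$ of the group of pairs $(u,v)$ with $v+\bar v=u\bar u$. The valuation $o$ takes the value $\omega(v)/2$ on $U_a$, and the value $\omega(v)$ on $U_{2a}=\{u=0\}$. For each embedding of $L_2$ in a splitting field, $u,-v,\bar u$ are the coordinates of three absolute root groups. Choose $\theta\in L$ of trace $1$ with $\omega(\theta)$ maximal, and put
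\[
\gamma_a=-\omega(\theta)/2\ge0,\qquad w=v-\theta u\bar u .
\]
Then $(u,w)$ identifies the $K$-scheme $U_a$ with the vector space $L\oplus L^0$, where $L^0$ is the kernel of the trace. The maximality of $\omega(\theta)$ gives $\omega(v)=\min(\omega(w),\omega(\theta u\bar u))$. Since $f(2a)\le 2f(a)$, we get $\cU_a=\Aff(\Lambda_a)$ with
\begin{equation}\label{eq:lattice2}
\Lambda_a=\{(u,w): \omega(u)\ge f(a)+\gamma_a-a(x),\ \omega(w)\ge f(2a)-2a(x)\}.
\end{equation}
We put $\gamma_a=0$ for all non-multipliable roots. If $G$ is tame, then all $\gamma_a$ vanish, because a tame quadratic extension of $L_2$ exists only if $2$ is a unit.

Suppose that $T_K=\prod_j\Res_{L_j/K}\mathbb G_m$ is induced. Then $\cT$ is open and fiberwise dense in
\begin{equation}\label{eq:Tbar}
\overline\cT=\Aff(1+\Lambda_T),\qquad \Lambda_T=\textstyle\bigoplus_j\{t\in L_j:\omega(t)\ge f(0)\}.
\end{equation}
For adjoint $G$, the negatives of the simple roots of $B$ give such a decomposition of $T_K$. Li's embedding $\overline\cG_B$ is a separated $\cG_\cO^2$-equivariant model of $\overline G_K$ which contains
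\[
\overline\Omega_B=\textstyle\prod_{a<0}\cU_a\times\overline\cT\times\prod_{a>0}\cU_a
\]
as an open subscheme and is covered by its translates \cite[Theorem~1.1]{Li25a}. We use no other property of it.

\subsection{Choice of the base point}

\begin{lemma}\label{lem:normalize}
Suppose that $T_K$ is tame or induced. Without changing $\cU_a$, $\cT$ or $\cG$, we may assume that $x$ is rational, that $f\ge0$, and that $f(a)=0$ if and only if $f(a)+f(-a)=0$.
\end{lemma}

\begin{proof}
If $a_1,\dots,a_n$ and $a=\sum a_i$ lie in $\hat\Phi$, then $f(a)\le\sum f(a_i)$. This follows by induction, because $a-a_i\in\hat\Phi$ for some $i$: take any $i$ if $a=0$, and an $i$ with $(a,a_i)>0$ otherwise. In particular, for roots $a_i$ with sum zero,
\begin{equation}\label{eq:cycle}
\textstyle\sum_i f(a_i)\ge f(a_j)+f(-a_j)\ge f(0)\ge0\quad\text{for every }j.
\end{equation}
Let $\Phi_0=\{a\in\Phi:f(a)+f(-a)=0\}$, and consider the following system in a vector $v$:
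\[
f(a)+a(v)\ge0\quad(a\in\Phi_0),\qquad f(a)+a(v)>0\quad(a\in\Phi\setminus\Phi_0).
\]
By Motzkin's theorem of the alternative, it is solvable provided that every relation $\sum c_aa=0$ with $c_a\ge0$ gives $\sum c_af(a)\ge0$, with strict inequality if $c_a>0$ for some $a\notin\Phi_0$. The cone of these relations is generated by integral ones, for which the condition follows from \eqref{eq:cycle}. By averaging we find a $\Gamma$-invariant solution $v$. The pair $(x+v,\ a\mapsto f(a)+a(v))$ defines the same groups and has the required signs.

It remains to make $x$ rational. Choose $d$ such that the jumps of the filtrations $U_{a,o,\bullet}$ and $T(K)_\bullet$ lie in $\frac1d\ZZ$. The groups depend only on the integers $\lceil d(f(a)-a(x))\rceil$, $a\in\hat\Phi$. Consider the $\Gamma$-invariant pairs $(x',f')$, with $f'$ concave, which have the same integers and the same signs as $(x,f)$. They form a nonempty set defined by finitely many rational linear equations and inequalities, so one of them is rational.
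\end{proof}

We assume from now on that $(x,f)$ is as in Lemma~\ref{lem:normalize}. Then $U_{a,x,f^+}\subset U_{a,x,0+}$ for all $a$.

\section{Toroidal embeddings}\label{sec:toroidal}

Let $W$ be the absolute Weyl group. We call a fan $\Sigma$ in $X_*(T)_\RR$ \emph{admissible} if it is complete, smooth, projective, stable under $W$ and $\Gal(k_s/k)$, and refines the decomposition into Weyl chambers. The following statement is \cite[\S6.2]{BK05} over a field. Over $\ZZ$, see \cite[Theorem~1.1 and \S4]{Li25b} and \cite[\S3]{Nat26}.

\begin{theorem}\label{thm:toroidal}
Let $(\bG,\bT)$ be a split reductive group scheme with the root datum of $G$, and let $\Sigma$ be admissible. There is a smooth projective $\bG^2$-scheme $\bG_\Sigma$ containing $\bG$ as a fiberwise dense open subscheme, with the following property. For every Borel subgroup $\bT\mathbf U^+$ and every cone $\sigma\in\Sigma$ in its negative chamber, multiplication extends to an open immersion $\mathbf U^-\times\bT_\sigma\times\mathbf U^+\hookrightarrow\bG_\Sigma$, where $\bT_\sigma$ is the affine toric scheme of $\sigma$. The translates of these cells cover $\bG_\Sigma$.
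\end{theorem}

The boundary is a union of smooth divisors with relative normal crossings. They are indexed by the $W$-orbits of rays of $\Sigma$, and two of them meet exactly when suitable representatives span a cone. An isomorphism of pairs $(\bG,\bT)$ which respects $\Sigma$ permutes the cells, so it extends to the embeddings.

Thus an admissible fan gives, by Galois descent, a $k$-variety $X\supset G$. These are our \emph{smooth projective toroidal embeddings}. For adjoint $G$, the fan of Weyl chambers gives $\overline G$. Admissible fans exist by \cite[Th\'eor\`eme~1]{CHS05}. The barycentric subdivision of an admissible fan is admissible. The edges of any of its cones come from cones of different dimensions, so no two are conjugate, and the corresponding $X$ is strict over $k$.

\section{General results about weighted blow-ups}\label{sec:general}

\subsection{Setup}
In this section, $R$ is a Henselian discrete valuation ring with fraction field $F$, uniformizer $\pi$ and algebraically closed residue field $\kb$.

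\begin{lemma}\label{lem:translate}
Let a smooth $R$-group scheme $\cH$ act on integral, flat, separated $R$-schemes $P$ and $Q$ of finite type. Let $\iota\colon P_F\to Q_F$ be an equivariant open immersion. Suppose that $\iota$ extends to an open immersion on an open subscheme of $P$ whose $\cH(R)$-translates cover $P_{\kb}$. Then $\iota$ extends to an equivariant open immersion $P\to Q$.
\end{lemma}

\begin{proof}
The translated extensions agree on generic fibers, so they glue to a local isomorphism $P\to Q$. A local isomorphism with irreducible separated source is an open immersion.
\end{proof}

Let $M$ be a lattice and let $m\in M$ be primitive. A \emph{marked cone} is a simplicial cone $\tau\subset M^\vee_\RR$ of maximal dimension, with primitive generators $e_0,\dots,e_n$, such that $m\in\tau^\vee$ and $e_1,\dots,e_n$ are part of a basis of $M^\vee$. Its \emph{index} is $r=[M^\vee:\sum\ZZ e_i]$. We put
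\[
P_\tau=\Spec R[\tau^\vee\cap M]/(\chi^m-\pi).
\]
There is a unique $v_\tau=\frac1r(e_0+\sum_{i\ge1} a_ie_i)\in M^\vee$ with $0\le a_i<r$, and $v_\tau,e_1,\dots,e_n$ is a basis. Put $a_0=1$. Then $P_\tau=\Spec A_0$, where
\begin{equation}\label{eq:cover}
A=R[y_0,\dots,y_n]\Big/\Big(\prod_i y_i^{\langle m,e_i\rangle}-\pi\Big)
\end{equation}
is graded by $\ZZ/r$, with $\deg y_i=a_i$. The ring $A$ is regular, so $P_\tau$ is normal. The \emph{toric divisor} of $e_i$ is the reduced image of $V(y_i)$.

\begin{lemma}\label{lem:star}
Let $\tau$ be a marked cone of index $r$. Let $v\in\tau$ be such that $v,e_1,\dots,e_n$ is a basis of $M^\vee$, and write $rv=e_0+\sum_{i\geq 1} c_ie_i$. Let $\tau_i$ be obtained from $\tau$ by replacing $e_i$ with $v$. Let $I$ be a monomial ideal on $P_\tau$ with Newton polyhedron $\{u\in\tau^\vee:\langle u,v\rangle\ge l\}$, where $l>0$. Then the normalized blow-up of $I$ is covered by $P_{\tau_0}$ and the $P_{\tau_i}$ with $c_i>0$. The cone $\tau_0$ has index $1$, and for $i\ge1$ the cone $\tau_i$ is marked by $e_0$ and has index $c_i$.
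\end{lemma}

\begin{proof}
The normalized blow-up is the toric scheme of the normal fan of the polyhedron \cite[I.2 and IV.3]{KKMS73}. This fan is the star subdivision of $\tau$ at $v$. The generators of $\tau_i$ other than $e_0$ belong to the given basis, and $e_0=rv-\sum c_ie_i$ gives the index.
\end{proof}

\subsection{Cyclic models and their resolution}

\begin{definition}
A \emph{cyclic model} is an integral, flat, projective $R$-scheme $\cX$ together with reduced divisors $E_0,\dots,E_t$ without common components, such that $E_0\subset\cX_{\kb}\subset\bigcup E_i$ as sets and the following holds. The scheme $\cX$ is covered by smooth morphisms $U\to\cX$, each equipped with a smooth morphism $U\to P_\tau$ for some marked cone $\tau$, such that:
\begin{itemize}
\item[(a)] each $E_i|_U$ is empty or is the pullback of a toric divisor;
\item[(b)] either $E_0|_U$ is the pullback of the toric divisor of $e_0$, or $E_0|_U$ is empty and $\tau$ has index $1$.
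\end{itemize}
We call the $U$ \emph{toric charts}. By properness, it suffices to find them at the closed points of $\cX_{\kb}$.
\end{definition}

Suppose that all the indices are $1$. Then $P_\tau$ is the spectrum of \eqref{eq:cover}, and the exponents have greatest common divisor $1$. Hence $\cX$ and the $E_i$ are regular. Moreover $(\cX,\bigcup E_i)$ is a strict log smooth pair by Kato's criterion \cite[Theorem~3.5]{Kat89}, since these properties are local for the smooth topology. In this situation, any $E_i$ in the special fiber can take over the role of $E_0$.

\begin{proposition}\label{prop:resolution}
For a cyclic model $\cX$ there is a projective birational morphism $\cX^{\res}\to\cX$, depending only on $(\cX,E_0)$, with the following properties.
\begin{itemize}
\item[(1)] It is an isomorphism over the generic fiber and over the regular locus of $\cX$.
\item[(2)] With the strict transforms of the $E_i$ and certain exceptional divisors, $\cX^{\res}$ is a cyclic model whose toric charts have index $1$.
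\item[(3)] Every automorphism of the scheme $\cX$ preserving $E_0$ lifts, and the lift preserves each of these exceptional divisors. Every action of a smooth $R$-group scheme preserving $E_0$ lifts.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\cX$ is covered by toric charts of index at most $r$, with $r\ge2$. Then $r!E_0$ is Cartier. Using products of fractional ideals, define the ideal
\[
\mathcal J_r=\cO_\cX(-r!E_0)\cdot\sum_{0<j<r}\cO_\cX(jE_0)^{\,r!/j}\ \subset\ \cO_\cX .
\]
Its formation commutes with smooth base change. It is the unit ideal wherever some $jE_0$ with $0<j<r$ is Cartier. This includes the generic fiber, the regular locus and the charts of index less than $r$.

On a chart of index $r$, we compute in the ring \eqref{eq:cover}. The sections of $\cO(jE_0)$ are $y_0^{-j}A_j$, so $\mathcal J_r$ is the pullback of the monomial ideal $\sum_{0<j<r}(A_j)^{r!/j}$ of $A_0$. Give $y_i$ the weight $a_i\in[0,r)$. The weight of a monomial in $A_j$ is nonnegative and congruent to $j$, hence at least $j$. So all monomials of the ideal have weight at least $r!$. The ideal also contains $y_i^{r!/a_i}$ whenever $a_i>0$. Its Newton polyhedron is therefore $\{u\in\tau^\vee:\langle u,v_\tau\rangle\ge r!/r\}$.

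Take the normalized blow-up of $\mathcal J_r$, with the strict transforms of the $E_i$ and the reduced exceptional divisor. Normalized blow-ups commute with smooth base change. By Lemma~\ref{lem:star}, applied with $c_i=a_i<r$, we obtain a cyclic model with indices at most $r-1$. Repeating the step for $r-1,\dots,2$ gives $\cX^{\res}$. Starting from a larger $r$ adds only trivial steps, so the result depends only on $(\cX,E_0)$. This proves (1), (2) and the first part of (3).

If a smooth group scheme $\cH$ acts, then the action and the projection $\cH\times\cX\to\cX$ are smooth and pull $E_0$ back to the same divisor. They therefore pull $\mathcal J_r$ back to the same ideal, and the action lifts at each step.
\end{proof}

\subsection{Quotients by $\mu_N$}\label{sub:muN}
Fix $N\ge1$, not necessarily invertible in $R$. Let $R'=R[s]/(s^N-\pi)$, graded by $\ZZ/N$ with $\deg s=1$, and let $F'$ be its fraction field. A \emph{$\mu_N$-scheme} is a quasi-projective $R'$-scheme $Y$ with an action of $\mu_N$ over the action on $\Spec R'$. It is covered by spectra of $\ZZ/N$-graded rings, and $Y/\mu_N$ is obtained by taking the parts of degree zero. The quotient map is finite, and its formation commutes with flat base change. If $Y$ is normal and projective, then so is $Y/\mu_N$, since the norm of an ample line bundle is ample.

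For example, let $b_1,\dots,b_n\ge0$ be integers and let $\Aff^n_{R'}$ have coordinates $y_i$ of degree $b_i$. Then $\Aff^n_{R'}/\mu_N=P_\tau$, where $\tau$ is the positive orthant and
\[
M=\Big\{u\in\ZZ^{n+1}:u_0+\sum b_iu_i\equiv0 \bmod N\Big\},\qquad m=(N,0,\dots,0).
\]
The vector $v=\frac1N(1,b_1,\dots,b_n)$ and the last $n$ standard vectors form a basis of $M^\vee$. So $\tau$ is marked, and the toric divisor of $e_0$ is the image of $V(s)$. In the notation of Lemma~\ref{lem:star},
\[
P_{\tau_0}=\Spec R[y_1/s^{b_1},\dots,y_n/s^{b_n}].
\]

\begin{lemma}\label{lem:quotient}
Let $Y$ be an integral $\mu_N$-scheme which is smooth and projective over $R'$. Let $D_1,\dots,D_t$ be $\mu_N$-stable $R'$-smooth divisors which meet transversally over $R'$. Then $Y/\mu_N$ is a cyclic model, with $E_0$ the reduced special fiber and $E_i$ the image of $D_i$.
\end{lemma}

\begin{proof}
Let $\xi\in Y(\kb)$, and work in a stable affine neighborhood. The ideal of $D_i$ is graded, so each $D_i$ through $\xi$ has a homogeneous equation at $\xi$. Complete these equations to homogeneous functions $y_1,\dots,y_d$ whose differentials form a basis of $\Omega^1_{Y/R'}$ at $\xi$. The degrees of the homogeneous functions not vanishing at $\xi$ form a subgroup of $\ZZ/N$. Choose such a function $u$ whose degree generates it.

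On $Y\times\mathbb G_m$, where the coordinate $z$ of $\mathbb G_m$ has degree zero, put $y_{d+1}=uz$. The map $(y_1,\dots,y_{d+1})$ satisfies the hypotheses of Lemma~\ref{lem:luna} at $(\xi,1)$. It therefore induces an \'etale map from an open subscheme of $(Y/\mu_N)\times\mathbb G_m$ to $\Aff^{d+1}_{R'}/\mu_N$. After shrinking, this is a toric chart at the image of $\xi$.
\end{proof}

\subsection{Producing a group scheme by a blow-up}

\begin{definition}
A \emph{weighted chart} is an affine $\mu_N$-scheme $Z$ with integers $b_i\ge0$ and homogeneous functions $y_i$ of degree $b_i$ $(1\le i\le n)$ such that:
\begin{itemize}
\item[(a)] the induced map $Z/\mu_N\to P_\tau=\Aff^n_{R'}/\mu_N$ is \'etale, and $y\colon Z\to\Aff^n_{R'}$ is its base change;
\item[(b)] $Z^0=V(s,\ y_i: b_i>0)$ is irreducible.
\end{itemize}
We put $Z^\flat=(Z/\mu_N)\times_{P_\tau}P_{\tau_0}$. Let $\cV$ be a smooth integral $R$-scheme with irreducible special fiber and with the same function field as $Z^\flat$. We say that $Z$ \emph{computes} $\cV$ if the birational map between $Z^\flat$ and $\cV$ is an isomorphism between open subschemes which meet the special fibers.
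\end{definition}

The affine scheme $Z^\flat$ is obtained from $Z/\mu_N$ by adjoining the $y_i/s^{b_i}$, and it has the same generic fiber. It is smooth over $R$. Its special fiber is the product of $Z^0$ and an affine space, hence irreducible. A stable affine open subscheme of $Z$ which meets $Z^0$ is again a weighted chart, and it computes the same schemes. If $Z_1$ is a weighted chart for which $y$ is an isomorphism, then $Z\times_{R'}Z_1$ is a weighted chart and $(Z\times_{R'} Z_1)^\flat=Z^\flat\times_R Z_1^\flat$.

Suppose that $Y/\mu_N$ is a cyclic model. An open weighted chart $Z\subset Y$ is \emph{adapted} if the preimage of $E_0$ in $Z$ is $V(s)$ and the preimage of every other $E_i$ is empty or some $V(y_l)$. Then $Z/\mu_N$ is a toric chart.

\begin{proposition}\label{prop:insert}
Let $\cG$ be a smooth affine $R$-group scheme with connected fibers. Let $\cX_0=Y/\mu_N$ be a cyclic model with an action of $\cG^2$ preserving the $E_i$. Let $j\colon\cG\to\cX_0$ be an equivariant morphism which is an open immersion on generic fibers, and let $C$ be the closure of $j(\cG_{\kb})$. Assume:
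\begin{itemize}
\item[$(*)$] every closed point of $C$ has a $\cG^2(R)$-translate in the image of an adapted weighted chart of $Y$ which computes $\cG$.
\end{itemize}
Put
\[
\mathcal I_l=\ker\big(\cO_{\cX_0}\to j_*(\cO_\cG/\pi^l)\big),\qquad \cX_1=\Proj\bigoplus_{l\ge0}\mathcal I_l .
\]
Then $\cX_1$ is a cyclic model. Its divisors are the strict transforms of the $E_i$ and, unless $C$ is a divisor, the closure of $\cG_{\kb}$. The scheme $\cX_1^{\res}$ is a compactification of $\cG$ with the same generic fiber as $\cX_0$. It contains $Z^\flat$ as an open subscheme for every open weighted chart $Z\subset Y$ computing $\cG$, adapted or not.
\end{proposition}

\begin{proof}
The ideal $\mathcal I_l$ defines the schematic image of an equivariant morphism. It is $\cG^2$-stable, because schematic images commute with flat base change. So $\cG^2$ acts on $\cX_1$, and $\cX_1\to\cX_0$ is an isomorphism outside $C$.

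Let $\nu$ be the valuation defined by the divisor $\cG_{\kb}$ of $\cG$, and let $Z$ compute $\cG$. On $Z/\mu_N$, the ideal $\mathcal I_l$ consists of the functions $h$ with $\nu(h)\ge l$. It is thus the kernel of $\cO(Z/\mu_N)\to\cO(Z^\flat)/\pi^l$. By flatness, it is the pullback of
\[
I_l=\ker\big(\cO(P_\tau)\to\cO(P_{\tau_0})/\pi^l\big)=(\chi^u: u\in\tau^\vee\cap M,\ \langle u,v\rangle\ge l),
\]
with $v$ as in \S\ref{sub:muN}. The algebra $\bigoplus I_l$ is finitely generated by Gordan's lemma, and the $I_l$ are integrally closed. Its Proj is therefore the normalized blow-up of $I_l$ for sufficiently divisible $l$, which is described by Lemma~\ref{lem:star}. In particular, $Z^\flat$ is open in $\cX_1$. If all $b_i$ vanish, then $C$ is a divisor and nothing is blown up. Otherwise the exceptional divisor over $Z/\mu_N$ is the pullback of the toric divisor of $v$, which is the closure of $Z^\flat_{\kb}$.

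By $(*)$ and translation, $\bigoplus\mathcal I_l$ is of finite type and $\cX_1$ has toric charts at all closed points over $C$. So $\cX_1$ is a cyclic model. Since $Z$ computes $\cG$, Lemma~\ref{lem:translate} gives an open immersion $\cG\to\cX_1$. Finally, $\cG$ and the $Z^\flat$ are regular, so we conclude by Proposition~\ref{prop:resolution}.
\end{proof}

\section{Compactification: strictly Henselian case}\label{sec:construction}

\subsection{Group setup}\label{sub:groupsetup}
Let $X$ be given by the admissible fan $\Sigma$. We treat two cases together, and specify the data $R$, $R'$, $N$ of \S\ref{sub:muN} in each.
\begin{itemize}
\item[(T)] $G$ is tame. We take $R=\cO$, a uniformizer $\pi$ of $\fo$, and $N$ sufficiently divisible.
\item[(W)] The hypotheses of Theorem~\ref{thm:wild} hold. We take a sufficiently large finite Galois extension $k'/k$ splitting $T$. We let $R=R'$ be the ring of integers of $Kk'$, and $N=1$.
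\end{itemize}
Since $x$ is rational, we can make these choices so that $F'$ splits $T$, all $\gamma_a$ lie in $\omega(F'^\times)$, and
\[
x=o+\omega(s)\lambda\qquad\text{for some }\lambda\in X_*(S_K).
\]
In this section, $\cG$, $\cU_a$, $\cT$, $\overline\cT$, $\overline\Omega_B$ and $\overline\cG_B$ denote the base changes to $R$.

The point $x$ is also a point of the apartment of $T_{F'}$, namely the unique Galois invariant valuation of the split root datum which induces $x$. It defines a split reductive model $(\bG,\bT)$ of $(G_{F'},T_{F'})$ over $R'$. This is the conjugate by $\lambda(s)^{-1}$ of the Chevalley model defined by $o$. Let $\bS\subset\bT$ be the closure of $S_{F'}$.

In case (T), the natural action of $\mu_N$ on $X_{F'}$ extends to $\bG_\Sigma$. Indeed, the splitting field of $G_K$ is $K(\pi^{1/e})$, with $e\mid N$ invertible in $R$, and $\mu_N$ acts on this field through its Galois group $\mu_e$. The latter preserves the Chevalley model, its torus and $\Sigma$. This proves the claim for $x=o$. Conjugation by $\lambda(s)^{-1}$ changes the action of $\zeta\in\mu_N$ by the inner automorphism of the integral point $\lambda(\zeta)^{\pm1}$, so the claim holds in general.

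Define a function $g$ on the absolute roots by $g(\alpha)=\gamma_{\alpha|_S}$, and put $g(0)=0$. It is nonnegative and even. It is also concave. Indeed, $\gamma_a$ is constant on the multipliable roots of an irreducible component of $\Phi$, and a sum of two non-multipliable roots is never multipliable. Let $\cH$ be the $R'$-group scheme attached to $(x,g)$ for the split group $G_{F'}$. Its torus is $\bT$. In case (T) we have $g=0$ and $\cH=\bG$.

Let $\cH_a$ be the product of the root groups of $\cH$ for the absolute roots which restrict to $a$ or $2a$. For a Borel subgroup $B\supset T_K$ of $G_K$ and a $\Gal(k_s/K)$-stable cone $\sigma\in\Sigma$ in its negative chamber, put
\[
\Omega_{B,\sigma}=\textstyle\prod_{a<0}\cH_a\times\bT_\sigma\times\prod_{a>0}\cH_a .
\]
In case (T), this is a $\mu_N$-stable cell of $\bG_\Sigma$, and $\mu_N$ acts on each factor.

\subsection{Root subgroups}

\begin{lemma}\label{lem:root}
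The scheme $\cH_a$ is a weighted chart for which $y$ is an isomorphism, and $\cH_a^\flat=\cU_a$. The group $U_{a,x,0+}$ maps trivially to $\cH_a(\kb)$.
\end{lemma}

\begin{proof}
We use the coordinates of \S\ref{sub:lattices}, and let $\iota$ run over the $K$-embeddings $L\to F'$. If $2a\notin\Phi$, then $\cH_a(R')$ is the lattice given by $\omega(\iota u)\ge-a(x)$ for all $\iota$. If $2a\in\Phi$, then $\cH_a(R')$ is given by
\[
\omega(\iota u)\ge\gamma_a-a(x),\qquad\omega(\iota v)\ge-2a(x).
\]
The first inequalities imply $\omega(\iota(\theta u\bar u))\ge-2a(x)$, so we may replace $v$ by $w$ in the second.

In both cases, the extension principle gives $\cH_a=\Aff(\Lambda'_a)$ for an $R'$-lattice $\Lambda'_a$. This lattice is graded, since the coordinates are defined over $K$ and $\mu_N$ acts on $\cH_a$. It contains $\Lambda_a$ by \eqref{eq:lattice1} and \eqref{eq:lattice2}, because $f\ge0$. The first assertion now follows from Lemma~\ref{lem:smith}.

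The elements of $U_{a,x,0+}$ satisfy the inequalities defining $\Lambda_a'$ strictly. The bounds lie in $\omega(F'^\times)$, so these elements belong to $s\Lambda'_a$.
\end{proof}

\begin{lemma}\label{lem:reductive}
The identity of $G_{F'}$ extends to a homomorphism $\cG_{R'}\to\cH$. The image $H$ of $\cG_{\kb}$ is trivial if $f(0)>0$. If $f(0)=0$, it is a connected reductive group with maximal torus $\bS_{\kb}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:root} gives morphisms $(\cU_a)_{R'}\to\cH_a$. The special fiber of $\cT_{R'}$ is integral, so a character of $T_{F'}$ is a power of $s$ times a unit on $\cT_{R'}$. Evaluation at the identity shows that it is a unit. This gives $\cT_{R'}\to\bT$. By (F1), the map $\cG_{R'}\to\cH$ is defined outside a subset of codimension two. It extends because the source is normal and the target is affine.

The unipotent radical of $\cG_{\kb}$ has trivial image. For $f(0)=0$, this follows from (F2), Lemma~\ref{lem:root} and the inclusion $U_{a,x,f^+}\subset U_{a,x,0+}$. For $f(0)>0$, the function $f$ is positive, and every factor in (F1) has trivial image. The remaining assertions follow from (F2).
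\end{proof}

\subsection{The torus}

\begin{lemma}\label{lem:torus}
\leavevmode
\begin{itemize}
\item[(1)] If $X=\overline G$ and $\sigma$ is the negative chamber of $B$, then $\bT_\sigma$ is a weighted chart with $\bT_\sigma^\flat=\overline\cT$.
\item[(2)] Let $\delta\in X_*(S_K)$, with $\delta=0$ if $f(0)>0$. Let $\sigma\in\Sigma$ contain $\delta$ in its relative interior, and let $\xi=\lim_{z\to0}\delta(z)\in\bT_\sigma(\kb)$. There is an open weighted chart $Z\subset\bT_\sigma$ which contains $\xi$ and computes $\cT$. If $X$ is strict over $K$, we can arrange that each boundary divisor of $\bT_\sigma$ meets $Z$ in some $V(y_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $T_K$ is induced. Then $\bT$ is open in the affine space with coordinates $\iota(t_j)-1$, where $\iota$ runs over the embeddings $L_j\to F'$. By Lemma~\ref{lem:smith}, applied to the lattice in \eqref{eq:Tbar}, this affine space is a weighted chart $Z_T$ with $Z_T^\flat=\overline\cT$. This proves (1).

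In (2), the group $\Gal(k_s/K)$ fixes $\delta$, so it stabilizes $\sigma$. If $X$ is strict over $K$, it fixes every edge of $\sigma$. Otherwise two conjugate geometric components of the boundary would meet. So in the strict case $\sigma\subset X_*(S_K)_\RR$, and each boundary divisor of $\bT_\sigma$ is $\mu_N$-stable.

\emph{Case} (W). If $X=\overline G$ or $f(0)>0$, then $\bT_\sigma$ is an open subscheme of $Z_T$ containing the identity, and so it is a weighted chart computing $\cT$. When $f(0)>0$ there is no boundary divisor to consider.

It remains to treat the case in which $X$ is strict over $K$ and $f(0)=0$. Choose one embedding of each $L_j$ in $F'$. These define a linear map $\rho$ on $\bigoplus L_j\otimes_KF'$, which restricts to retractions of $\cT$ and $\bT$ onto $\bS$. With $\cT'$ and $\bT'$ the kernels of the retractions, we have $\cT=\bS\times\cT'$ and $\bT_\sigma=\bS_\sigma\times\bT'$. The schemes $\cT'$ and $\bT'$ are open in the affine spaces of two nested lattices in $\rho^{-1}(1)$. By Lemma~\ref{lem:smith}, $\bT'$ is a weighted chart computing $\cT'$. We take $Z=\bT_\sigma$ and give the toric coordinates of $\bS_\sigma$ weight zero.

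\emph{Case} (T). Put $r=f(0)$. The point $\xi$ is fixed by $\mu_N$, because $\bS_{\kb}$ is fixed pointwise. Choose homogeneous functions $y_1,\dots,y_d$ vanishing at $\xi$ whose differentials form a basis at $\xi$. If $r=0$ and $X$ is strict over $K$, include among them equations of the boundary divisors. If $r>0$, then $\xi$ is the identity, and we choose the $y_i$ in the ideal of the identity section. They generate this ideal near $\xi$, so
\begin{equation}\label{eq:depth}
\min_i\omega(y_i(t))=\min_{\chi}\omega(\chi(t)-1)\qquad\text{for all $t\in\bT(R')$ reducing to }\xi.
\end{equation}

Let $b_i$ be the least integer $\ge Nr$ in the class $\deg y_i$. By Lemma~\ref{lem:luna}, condition (a) for a weighted chart holds on a stable affine neighborhood $Z$ of $\xi$. The scheme $Z^0$ is then smooth, and we shrink $Z$ to make it irreducible. If $r>0$, this means $Z^0=\{\xi\}$.

Let $\cV\subset\cT$ be the preimage of $Z/\mu_N$. It is affine, and it meets the special fiber because $\xi$ lies in the closure of the image of $\cT_{\kb}$. The function $y_i/s^{b_i}$ has degree zero, so it is a function on $\cV_K$. For $t\in\cV(R)$ we have $\omega(y_i(t))\ge r$, by \eqref{eq:depth} if $r>0$. This valuation is infinite or lies in $b_i/N+\ZZ$, so it is at least $b_i/N$. The extension principle gives a morphism $\cV\to Z^\flat$.

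This morphism factors through the preimage $Z'\subset Z^\flat$ of $\bT/\mu_N$. The scheme $Z'$ is smooth and affine, with generic fiber in $T_K$, so it maps to the N\'eron lft-model of $T_K$. Its special fiber is irreducible and receives a map from $\cV_{\kb}$, so it maps to the identity component. Thus $Z'(R)\subset T(K)_0$. If $r>0$, then \eqref{eq:depth} gives $Z'(R)\subset T(K)_r$. In either case we obtain a morphism $Z'\to\cT$.

The composite of the birational morphisms $\cV\to Z'\to\cT$ is the inclusion. Hence all three schemes have the same local ring at the generic point of the special fiber, and $Z$ computes $\cT$.
\end{proof}

\subsection{Charts along the center}

\begin{proposition}\label{prop:cover}
Let $Y$ be a $\mu_N$-scheme which is a compactification of $\cH$ with generic fiber $X_{F'}$, and which contains all the $\Omega_{B,\sigma}$ as open subschemes.
\begin{itemize}
\item[(1)] Every closed point of the closure of $H$ in $Y$ has a $\cG^2(R)$-translate in an open subscheme
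\begin{equation}\label{eq:chart}
\textstyle\prod_{a<0}\cH_a\times Z\times\prod_{a>0}\cH_a\subset\Omega_{B,\sigma},
\end{equation}
with $Z$ as in Lemma~\ref{lem:torus}\,(2). This is a weighted chart computing $\cG$.
\item[(2)] If $X=\overline G$ and $\sigma$ is the negative chamber of $B$, then $\Omega_{B,\sigma}$ is a weighted chart computing $\cG$, and $\Omega_{B,\sigma}^\flat=\overline\Omega_B$.
\end{itemize}
\end{proposition}

\begin{proof}
The assertions about weighted charts follow by taking products, from Lemmas~\ref{lem:root} and~\ref{lem:torus} and from (F1).

A closed point of the closure of $H$ is the limit at $z=0$ of a point of $H(\kb((z)))$. By Lemma~\ref{lem:reductive} and the Cartan decomposition, the latter has the form $h_1\delta(z)h_2$. Here $h_1,h_2\in H(\kb[[z]])$ and $\delta\in X_*(S_K)$, with $\delta=0$ if $f(0)>0$. The limit is thus an $H(\kb)^2$-translate of $\lim\delta(z)$, and $\cG(R)\to H(\kb)$ is surjective. Choose $B$ for which $\delta$ is antidominant, and let $\sigma$ and $\xi$ be as in Lemma~\ref{lem:torus}\,(2). Then $\lim\delta(z)$ is the point $(1,\xi,1)$ of \eqref{eq:chart}.
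\end{proof}

\subsection{The tame case}\label{sub:tame}
In case (T), let $Y=\bG_\Sigma$ and $\cX_0=Y/\mu_N$. We apply Lemma~\ref{lem:quotient} to one of the following families of divisors $D_i$:
\begin{itemize}
\item the empty family;
\item if $X$ is strict over $K$, the closures in $Y$ of the base changes of the components of $X_K\setminus G_K$;
\item if $X$ is strict over $k$, the same for the components of $X\setminus G$.
\end{itemize}
This makes $\cX_0$ a cyclic model with generic fiber $X_K$. By Lemma~\ref{lem:reductive} we have an action of $\cG^2$ on $Y$ and an equivariant morphism $\cG_{R'}\to Y$. Both commute with $\mu_N$, as one checks on generic fibers. So they induce an action on $\cX_0$ and a morphism $j\colon\cG\to\cX_0$.

The charts \eqref{eq:chart} are adapted, so Proposition~\ref{prop:cover} gives condition $(*)$. Proposition~\ref{prop:insert} now yields a compactification
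\[
\cX_R=\cX_1^{\res}
\]
of $\cG$, which does not depend on the family $(D_i)$. Its toric charts have index $1$. The empty family gives Theorem~\ref{thm:main}\,(i) over $\cO$. Either of the other families shows that $(\cX_R,\cX_R\setminus G_K)$ is a strict log smooth pair. If $X=\overline G$, then $\cX_R$ contains $\overline\Omega_B$ by Proposition~\ref{prop:cover}\,(2), and hence it contains $\overline\cG_B$ by Lemma~\ref{lem:translate}.

\subsection{The wild case}\label{sub:wild}
In case (W) we proceed in two steps. First, apply \S\ref{sub:tame} over $R$ to the split group $G_{F'}$ and the pair $(x,g)$. This pair satisfies the conclusion of Lemma~\ref{lem:normalize}, and we can take $N=1$. We obtain a compactification $Y$ of $\cH$ which is a cyclic model with charts of index $1$. We may include the components of the horizontal boundary among its divisors, or omit them.

The scheme $Y$ contains every $\Omega_{B,\sigma}$. Indeed, $\bT_\sigma$ with its toric coordinates and all weights zero is a weighted chart with $\bT_\sigma^\flat=\bT_\sigma$. By Lemma~\ref{lem:root} for the split group, the cell $Z=\mathbf U^-\times\bT_\sigma\times\mathbf U^+$ of $\bG_\Sigma$ is therefore a weighted chart computing $\cH$, with $Z^\flat=\Omega_{B,\sigma}$. Now use the last assertion of Proposition~\ref{prop:insert}.

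Second, the closure of $\cH_{\kb}$ is one of the divisors of $Y$, and we let it take over the role of $E_0$. The special fiber of $\Omega_{B,\sigma}$ is irreducible and open in $Y_{\kb}$, and it meets $\cH_{\kb}$. So it lies in $E_0$ and meets no other vertical divisor. Hence the charts \eqref{eq:chart} are adapted, provided that we include the horizontal divisors only when $X$ is strict over $K$. Propositions~\ref{prop:cover} and~\ref{prop:insert}, applied to $\cX_0=Y$ and to $\cG\to\cH\subset Y$, give a compactification $\cX'_R$ of $\cG$. As in \S\ref{sub:tame}, it satisfies Theorem~\ref{thm:wild}\,(i) and (ii) over $R$, and it contains every $\overline\cG_B$ if $X=\overline G$.

\section{Descent}\label{sec:descent}

We again write $\cG$ for the group scheme over $\fo$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\pi\in\fo$, the group $\Gamma$ acts on $R'$, fixing $s$ and commuting with $\mu_N$. It preserves $T$, $x$ and $\Sigma$. So it acts on $(\bG,\bT)$, on $\bG_\Sigma$ and on $\cX_0$. The morphism $j$ is $\Gamma$-equivariant, so the $\mathcal I_l$ are $\Gamma$-stable. By Proposition~\ref{prop:resolution}\,(3), $\Gamma$ acts on $\cX_R$, extending its action on $X_K$.

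The scheme $\cX_R$ and the identification of its generic fiber are defined over the integers of a finite Galois subextension $k_1/k$ of $K$. The group $\Gal(K/k_1)$ acts through the base, because it does so on the generic fiber. We thus have a finite \'etale Galois descent datum on a projective scheme, which is effective \cite[\S6.2, Example~B]{BLR90}. Let $\cX$ be the resulting projective $\fo$-scheme. The action of $\cG^2$ and the open immersion of $\cG$ descend.

Regularity, normal crossings and log smoothness can be checked over $\cO$. Each vertical divisor $E_i$ of $\cX_R$ is regular and $\Gamma$-stable, so it descends to a regular divisor. The same holds for the horizontal ones if we use the third family of \S\ref{sub:tame}. This gives the assertions about strictness. Finally, $\cG$ is affine, so $\cX\setminus\cG$ has pure codimension one \cite[21.12.7]{EGAIV}. It is therefore a union of components of $\cX\setminus G$. This proves (i) and (ii), and (iii) was shown in \S\ref{sub:tame}.
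\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Both steps of \S\ref{sub:wild} have $N=1$, so they do not depend on a uniformizer. They depend only on $T$, $x$, $g$, $\Sigma$ and $\cG$, which are invariant under $\Gal(F'/k)$. Hence this group acts on $\cX'_R$. As in the preceding proof, $\cX'_R$ descends along the unramified extension $F'/k'$ to a compactification $\cX'$ satisfying (i) and (ii). For the strictness in (ii), note that the geometric components of $X\setminus G$ are defined over $k'$, because $k'$ splits $T$.

The quotient $\cX=\cX'/\Gal(k'/k)$ is normal and projective, with generic fiber $X$. Quotients by finite groups commute with flat base change. So $\cG^2$ acts on $\cX$, and $\cX$ contains $\cG_{\fo'}/\Gal(k'/k)=\cG$. For the same reason, if $X=\overline G$, then $\cX_\cO=\cX'_R/\Gal(F'/K)$ contains $(\overline\cG_B)_R/\Gal(F'/K)=\overline\cG_B$.
\end{proof}

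\begin{example}
Let $G=\PGL_2$, $X=\mathbb P^3$, $f=0$ and $a(x)=1/2$, so that $\cG$ is an Iwahori group scheme. We take $N=2$. Then $Y=\mathbb P^3_{R'}$, with coordinates $(g_{11}:sg_{12}:s^{-1}g_{21}:g_{22})$. The quotient $\cX_0$ has transversal singularities of type $\frac12(1,1,1)$ along two lines, which consist of the diagonal and of the antidiagonal matrices. The first line is $C$. It is blown up in $\cX_1$, and Proposition~\ref{prop:resolution} blows up the second. The special fiber of $\cX$ is a chain of three smooth components, of multiplicities $1,2,1$.

There are two choices of $B$. The special fibers of the two schemes $\overline\cG_B$ are $\Aff^2$-bundles over the open subsets $g_{11}\ne0$ and $g_{22}\ne0$ of $C$. For the non-split inner form of $G$ over a local field, Frobenius exchanges them. So a single $\overline\cG_B$ need not descend to $\fo$, although this is asserted in \cite[Theorem~1.3]{Li25a}. It is their union which descends. This is why Theorem~\ref{thm:main}\,(iii) is stated over $\cO$.
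\end{example}

\section{Necessity of the ramification conditions}\label{sec:necessity}

Let $\ell$ be a prime invertible in $\kappa$. Nakayama's theorem \cite{Nak98} implies the following: if $\cX$ is proper and forms a log smooth pair with its reduced special fiber, then wild inertia acts trivially on $H^*(\cX_{k_s},\QQ_\ell)$.

More generally, let $(\cX,D)$ be a proper strict log smooth pair. The theorem applies to $\cX$ and to all intersections of horizontal components of $D$. By the Gysin spectral sequence, wild inertia acts unipotently on $H^*((\cX\setminus D)_{k_s},\QQ_\ell)$. It acts through a finite quotient, so it acts trivially.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In all three parts, existence follows from Theorem~\ref{thm:main}. For (1) we use an embedding $X$ which is strict over $k$. We now prove necessity.

(1) By the above, an element $\gamma$ of wild inertia acts trivially on $H^*(G_{k_s},\QQ_\ell)$. Transgression identifies the primitive part of this Hopf algebra, Galois equivariantly, with the indecomposable quotient of
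\[
\Sym\big(X^*(T)\otimes\QQ_\ell(-1)\big)^W,
\]
see \cite[Sommes trig., \S8]{Del77}. Inertia acts trivially on $\QQ_\ell(-1)$, and it acts on $X^*(T)$ through a finite group. So $\gamma$ acts trivially on the indecomposable quotient, and hence on the whole ring of invariants. By Galois theory, $\gamma$ acts on $X^*(T)$ as an element of $W$. It also preserves a Borel subgroup of $G_K$ containing $T_K$, so it acts trivially. Thus $T_K$, and with it $G_K$, splits over a tame extension.

(2) The classes of the geometric boundary components of $\overline G$ are linearly independent in $H^2(\overline G_{k_s},\QQ_\ell(1))$. They are permuted in the same way as the absolute simple roots. Wild inertia fixes them by Nakayama's theorem, so $G$ is tame.

(3) We may assume $k=K$. Let $z\in\overline G(K)$ be the origin of a big cell. All geometric boundary components pass through $z$. Their tangent spaces there are distinct hyperplanes, indexed by the absolute simple roots.

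By properness, $z$ extends to a section of $\cX$. This section lifts to an \'etale neighborhood of its closed point on which $\cX\setminus\cG$ has regular components. A regular $K$-scheme is smooth at a rational point. So each component through $z$ accounts for exactly one of the hyperplanes, and this hyperplane is defined over $K$. Hence $\Gal(k_s/K)$ fixes every simple root, and $G_K$ is split.
\end{proof}

\begin{remark}
The proof of (3) uses properness only to extend $z$ to a section. For $f(0)=0$, such a section already exists in $\overline\cG_B$. Thus the normal crossings assertion of \cite[Theorem~1.1\,(4)]{Li25a} holds for split groups, for which it is displayed there, but does not carry over to ramified groups. For these, the boundary in $\overline\cT$ is cut out by norm forms.
\end{remark}

\appendix

\section{Graded rings and lattices}

We keep the notation of \S\ref{sub:muN}. The first lemma is a special case of Luna's fundamental lemma for diagonalizable groups \cite{AT18}. We include the short proof.

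\begin{lemma}\label{lem:luna}
Let $A\to A'$ be a homomorphism of $\ZZ/N$-graded $R$-algebras of finite type, which is \'etale at a point $\xi\in(\Spec A')(\kb)$. Suppose that the degrees of the homogeneous elements not vanishing at $\xi$ form the same subgroup of $\ZZ/N$ for $A$ and for $A'$. Then, after inverting an element of $A'_0$ which does not vanish at $\xi$, the map $A_0\to A'_0$ is \'etale and $A'=A\otimes_{A_0}A'_0$.
\end{lemma}

\begin{proof}
Let $\mathfrak n\subset A$ and $\mathfrak n'\subset A'$ be generated by the homogeneous elements vanishing at $\xi$. The graded pieces of $A/\mathfrak n$ and $A'/\mathfrak n'$ have dimension one over $\kb$ in the degrees of the given subgroup, and they vanish in the other degrees. Hence $A/\mathfrak n\cong A'/\mathfrak n'$.

The support of $A'/\mathfrak n'$ is the orbit of $\xi$, along which $A\to A'$ is \'etale. So the completions of $A$ at $\mathfrak n$ and of $A'$ at $\mathfrak n'$ are isomorphic. The rings $A$ and $A'$ are finite over their parts of degree zero, and the orbits are the fibers of the quotient maps. The isomorphism therefore reads
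\[
A\otimes_{A_0}\widehat{A_0}\cong A'\otimes_{A'_0}\widehat{A'_0},
\]
where the completions are taken at the images of $\xi$. In degree zero, it shows that $A_0\to A'_0$ is \'etale at the image of $\xi$. It then shows that the map of finite $A'_0$-modules $A\otimes_{A_0}A'_0\to A'$ is bijective near that point.
\end{proof}

\begin{lemma}\label{lem:smith}
Let $\Lambda$ be an $R$-lattice in a finite-dimensional $F$-vector space $V$. Let $\Lambda'\subset V\otimes_FF'$ be a graded $R'$-lattice containing $\Lambda$. There are a basis $(\epsilon_i)$ of $\Lambda$ and integers $b_i\ge0$ such that $(s^{-b_i}\epsilon_i)$ is a basis of $\Lambda'$. Consequently, $\Aff(\Lambda')$ with the dual coordinates is a weighted chart, and $\Aff(\Lambda')^\flat=\Aff(\Lambda)$.
\end{lemma}

\begin{proof}
We may assume $V\neq0$. Let $b\ge0$ be minimal with $s^b\Lambda'\subset\Lambda\otimes R'$. There is a homogeneous element $\epsilon\in s^b\Lambda'$ which is not in $s(\Lambda\otimes R')$. It necessarily has degree zero, so it is a primitive vector of $\Lambda$. Write $\Lambda=R\epsilon\oplus\Lambda_1$. The $\epsilon$-coordinate of every element of $\Lambda'$ lies in $s^{-b}R'$. Hence
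\[
\Lambda'=R's^{-b}\epsilon\oplus\big(\Lambda'\cap(\Lambda_1\otimes F')\big),
\]
and we conclude by induction on the rank.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[AT18]{AT18} D.~Abramovich and M.~Temkin, \emph{Luna's fundamental lemma for diagonalizable groups}, Algebr. Geom. \textbf{5} (2018).

\bibitem[BS15]{BS15} V.~Balaji and C.~S.~Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[Ber17]{Ber17} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017).

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BT84]{BT84} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES \textbf{60} (1984).

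\bibitem[CHS05]{CHS05} J.-L.~Colliot-Th\'el\`ene, D.~Harari and A.~N.~Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. \textbf{23} (2005).

\bibitem[DP83]{DP83} C.~De~Concini and C.~Procesi, \emph{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983.

\bibitem[Del77]{Del77} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Edi92]{Edi92} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992).

\bibitem[EGA IV]{EGAIV} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Fuj74]{Fuj74} A.~Fujiki, \emph{On resolutions of cyclic quotient singularities}, Publ. Res. Inst. Math. Sci. \textbf{10} (1974).

\bibitem[KP23]{KP23} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

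\bibitem[Kat89]{Kat89} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989.

\bibitem[KKMS73]{KKMS73} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Li23]{Li23} S.~Li, \emph{An equivariant compactification for adjoint reductive group schemes}, arXiv:2308.01715.

\bibitem[Li25a]{Li25a} S.~Li, \emph{Wonderful embedding for group schemes in Bruhat--Tits theory}, arXiv:2505.12777.

\bibitem[Li25b]{Li25b} S.~Li, \emph{Toroidal embedding of Chevalley groups over $\mathbb Z$}, arXiv:2506.02638.

\bibitem[Nak98]{Nak98} C.~Nakayama, \emph{Nearby cycles for log smooth families}, Compositio Math. \textbf{112} (1998).

\bibitem[Nat26]{Nat26} A.~Nath, \emph{Compactification of reductive group schemes}, arXiv:2601.22462.

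\bibitem[Oka87]{Oka87} M.~Oka, \emph{On the resolution of the hypersurface singularities}, Adv. Stud. Pure Math. \textbf{8} (1987).

\bibitem[SS20]{SS20} K.~Sato and Y.~Sato, \emph{Crepant property of Fujiki--Oka resolutions for Gorenstein abelian quotient singularities}, arXiv:2004.03522.

\bibitem[Yu15]{Yu15} J.-K.~Yu, \emph{Smooth models associated to concave functions in Bruhat--Tits theory}, Panor. Synth\`eses \textbf{47} (2015).

\end{thebibliography}

\end{document}
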